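\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\fm}{\mathfrak m}
\newcommand{\bO}{\overline\Omega}
\newcommand{\pO}{\partial\Omega}

\title{Reconstructing all four coefficients in two-photon photoacoustic tomography from four illuminations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quantitative two-photon photoacoustic tomography seeks the Gr\"uneisen coefficient, the diffusion coefficient and two absorption coefficients of a semilinear diffusion model from internal data. Earlier results assume the Gr\"uneisen coefficient known, and the four coefficients were believed not to be jointly determined. We prove, for the nonlinear problem in every dimension $n\ge2$, that four suitable positive illuminations determine all four among all smooth media, up to one unavoidable constant. For four weak smooth illuminations we prove Lipschitz stability. Four is the least possible number for stability, and three ordered smooth illuminations never give uniqueness.
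\end{abstract}

\noindent{\bf Key words.} Two-photon photoacoustic tomography, hybrid inverse problems, semilinear diffusion equation, Gr\"uneisen coefficient, unique continuation.

\smallskip
\noindent{\bf AMS subject classifications.} 35R30, 35J61, 35B60.

\section{Introduction}

In two-photon photoacoustic tomography (TP-PAT), a medium is lit from its boundary, absorbs light through one-photon and two-photon processes, and emits ultrasound. Ren and Zhang~\cite{RZ} modeled the photon density $u$ by
\begin{equation}\label{EQ:Model}
-\nabla\cdot\gamma\nabla u+\sigma u+\mu|u|u=0\quad\mbox{in }\Omega,\qquad u=g\quad\mbox{on }\pO .
\end{equation}
Here $g$ is the illumination, $\gamma$ is the diffusion coefficient, and $\sigma$, $\mu$ are the two absorption coefficients. Inversion of the acoustic signal yields the internal datum
\begin{equation}\label{EQ:Data}
H=\Gamma\,(\sigma u+\mu|u|u)\quad\mbox{in }\Omega,
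\end{equation}
where $\Gamma$ is the Gr\"uneisen coefficient. The quantitative step of TP-PAT asks for the coefficients, given $H$ for several $g$. The scaling
\begin{equation}\label{EQ:Scaling}
(\Gamma,\gamma,\sigma,\mu)\mapsto(\Gamma/c,\,c\gamma,\,c\sigma,\,c\mu),\qquad c>0\mbox{ constant},
\end{equation}
changes neither $u$ nor $H$, so one can only hope for uniqueness modulo~\eqref{EQ:Scaling}.

The main theorem of~\cite{RZ} (Theorem 4.3 there) gives uniqueness and stability for the \emph{linearized} reconstruction of $(\gamma,\sigma,\mu)$. It assumes that $n=3$ and that $\Gamma$ and $\gamma|_{\pO}$ are known, and it uses at least four complex illuminations adapted to the background. The nonlinear problem is left open. Lai, Ren and Zhou~\cite{LRZ} treated the nonlinear problem, again with $\Gamma$ known, by differentiating the map $g\mapsto H$ twice at $g=0$. This requires infinitely many illuminations. To our knowledge theirs is the strongest earlier result. Computational work can be found in~\cite{BRZ}, and the recovery of $\Gamma$ in a different model, a system of Helmholtz equations, in~\cite{RS}.

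For the linear model ($\mu=0$), Bal and Ren~\cite{BR} showed that $(\Gamma,\gamma,\sigma)$ cannot be recovered. The analogous conclusion for TP-PAT is drawn in~\cite[Section 4.1]{RZ} and repeated in~\cite{LRZ}. It does not hold. The argument in~\cite{RZ} involves the functions
\[
\alpha=\frac{\Delta\sqrt\gamma}{\sqrt\gamma}+\frac\sigma\gamma,\qquad\beta=\frac{\mu}{\gamma^{3/2}},\qquad\zeta_1=\frac{\Gamma\sigma}{\sqrt\gamma},\qquad\zeta_2=\frac{\Gamma\mu}{\gamma},
\]
and shows correctly that $(\alpha,\beta,\zeta_1)$ and one datum determine all other data. However, that datum also determines $\zeta_2$. Since $\sigma/\gamma=\beta\zeta_1/\zeta_2$, one then knows $\Delta\sqrt\gamma/\sqrt\gamma$, and $\gamma$ follows from its boundary values.

The purpose of this paper is to recover all four coefficients from as few data as possible. Our results hold for all $n\ge2$ and use real positive illuminations.
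\begin{itemize}
\item \emph{Uniqueness} (Theorems~\ref{THM:Four} and~\ref{THM:Five}). Four suitable illuminations determine a smooth medium among all smooth media, modulo~\eqref{EQ:Scaling}. No a priori bounds, boundary values or smallness of the intensity are assumed. One of the illuminations is taken to be $C^3$ but nowhere smoother. With five illuminations, three can be arbitrary ordered smooth functions and the other two generic.
\item \emph{Stability} (Theorem~\ref{THM:Stab}). Under a priori bounds and with $\gamma|_{\pO}$ known, four weak smooth illuminations give Lipschitz stability. In a strictly convex planar domain they are explicit and depend only on the bounds.
\item \emph{Sharpness} (Theorem~\ref{THM:Three} and Proposition~\ref{PROP:Kernel}). For every medium, uniqueness fails for any three ordered smooth illuminations, and Lipschitz stability fails for any three illuminations at all.
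\end{itemize}
What remains unproved is listed in Section~\ref{SEC:Concl}.

Several ingredients come from earlier work. Taking ratios of data, and using complex geometric optics (CGO) solutions to avoid critical points, follow~\cite{BR,BU}. Unique continuation for systems arising in hybrid imaging is studied in~\cite{Bal}. The test function argument in Section~\ref{SEC:Three} goes back to Alessandrini~\cite{Al}. For generic choices of boundary data see~\cite{AC}, and~\cite{ASS} for finite-dimensional unknowns. The idea that one very irregular source can do the work of many appears, for waves, in~\cite{HLO}.

Section~\ref{SEC:Model} rewrites the model in terms of ratios. Sections~\ref{SEC:Unique}, \ref{SEC:Stab} and~\ref{SEC:Three} treat uniqueness, stability and sharpness. Appendix~\ref{APP:Tools} states two classical tools, and Appendix~\ref{APP:Illum} constructs the illuminations.

\section{The semilinear diffusion model}\label{SEC:Model}

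Throughout, $\Omega\subset\R^n$ ($n\ge2$) is bounded and connected, with smooth boundary and outer normal $\nu$. A \emph{medium} is a quadruple $\fm=(\Gamma,\gamma,\sigma,\mu)$ of positive functions in $C^\infty(\bO)$. Two media are \emph{equivalent} if they are related by~\eqref{EQ:Scaling}. An \emph{illumination} is a positive function in $C^3(\pO)$.

By~\cite[Section 2]{RZ} and Schauder theory, \eqref{EQ:Model} has a unique solution $u\in C^{2,1/2}(\bO)\cap C^\infty(\Omega)$. It is positive, increases strictly with $g$, and is smooth on $\bO$ when $g$ is smooth. The linearized operator $\nabla\cdot\gamma\nabla-\sigma-2\mu u$ is invertible with Dirichlet conditions, so $u$ depends smoothly on $g$ and on the coefficients. We write $u_j$ and $H_j$ for the solution and the datum of $g_j$. A tilde marks the quantities of a second medium.

\subsection{Reduced coefficients}

Fix an illumination $g_0$ and define the \emph{reduced coefficients}
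\[
\ell=\log(\gamma u_0^2),\qquad M=\frac{\mu u_0}{\gamma}>0,\qquad\theta=\frac{\mu u_0}{\sigma+\mu u_0}\in(0,1).
\]
We also set
\[
\Delta_\ell=\Delta+\nabla\ell\cdot\nabla,\quad P(t)=t(t-1),\quad V_j=\frac{u_j}{u_0},\quad h_j=\frac{H_j}{H_0},\quad w=\frac1{u_0},\quad q=\frac M\theta .
\]
From $\nabla\cdot(\gamma u_0^2\nabla V_j)=u_0\nabla\cdot\gamma\nabla u_j-u_j\nabla\cdot\gamma\nabla u_0=\mu u_0^3P(V_j)$ and~\eqref{EQ:Data} we get
\begin{equation}\label{EQ:Reduced}
\Delta_\ell V_j=MP(V_j),\qquad h_j=V_j+\theta P(V_j),\qquad V_j|_{\pO}=g_j/g_0 .
\end{equation}
Conversely, if $V>0$ solves the first equation, then $u_0V$ solves the equation in~\eqref{EQ:Model}. From $\nabla\cdot(\gamma u_0^2\nabla w)=-\nabla\cdot\gamma\nabla u_0$ we get
\begin{equation}\label{EQ:w}
\Delta_\ell w+qw=0,\qquad w|_{\pO}=1/g_0 .
\end{equation}
The medium is recovered through
\begin{equation}\label{EQ:Back}
\gamma=e^\ell w^2,\qquad\mu=M\gamma w,\qquad\sigma=(q-M)\gamma,\qquad\Gamma=\frac{H_0w}{q\gamma}.
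\end{equation}
The Dirichlet problem~\eqref{EQ:w} is uniquely solvable because, for every function $\omega$,
\begin{equation}\label{EQ:Conj}
e^\ell w\,(\Delta_\ell+q)(w\omega)=\nabla\cdot\gamma\nabla\omega .
\end{equation}

\begin{lemma}\label{LM:Back}
(i) Two media with the same $M$, $\theta$, $H_0$ and with $\ell-\wt\ell$ constant are equivalent.

(ii) Let $(\wt\ell,\wt M,\wt\theta)$ be close enough to $(\ell,M,\theta)$ in $C^2(\bO)$, with $\wt\ell=\ell$ on $\pO$. Assume that $g_0$ and this triple are smooth, or that the two triples differ by functions in $C_0^\infty(\Omega)$. Then there is a medium with reduced coefficients $(\wt\ell,\wt M,\wt\theta)$, with $\wt H_0=H_0$, and with $\wt\gamma=\gamma$ on $\pO$.
\end{lemma}
\begin{proof}
In (i), \eqref{EQ:w} gives $\wt w=w$, and we apply~\eqref{EQ:Back}.

In (ii), the perturbed problem~\eqref{EQ:w} has a unique solution $\wt w$, which is close to $w$ and hence positive. Define positive coefficients by~\eqref{EQ:Back}. Then $\wt u_0=1/\wt w$ satisfies
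\[
\nabla\cdot\wt\gamma\nabla\wt u_0=\wt q\,\wt\gamma\,\wt u_0=(\wt\sigma+\wt\mu\wt u_0)\wt u_0,
\]
so the reduced coefficients and the datum are as claimed. Smoothness is clear under the first assumption. Under the second, \eqref{EQ:Conj} shows that $\omega=\wt w/w$ solves $\nabla\cdot\gamma\nabla\omega=0$ near $\pO$ with $\omega|_{\pO}=1$. Thus $\omega$ is smooth, and near $\pO$ the new medium is $(\Gamma/\omega,\gamma\omega^2,\sigma\omega^2,\mu\omega^3)$.
\end{proof}

\subsection{Comparison of two media}

Let $g_0$ be smooth and $g_j>g_0$ for $j\ge1$. Then the reduced coefficients are smooth on $\bO$, and $P_j:=P(V_j)>0$. For two media put
\begin{gather*}
r=\ell-\wt\ell,\qquad k=\theta-\wt\theta,\qquad v_j=V_j-\wt V_j,\qquad s_j=V_j+\wt V_j-1,\\
d_j=1+\wt\theta s_j,\qquad W_j=\nabla V_j/P_j,\qquad\mathcal L_j=P_j^{-1}(\Delta_{\wt\ell}-\wt Ms_j).
\end{gather*}
Since $P(V_j)-P(\wt V_j)=s_jv_j$, subtracting the two copies of~\eqref{EQ:Reduced} gives
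\begin{equation}\label{EQ:Sub}
\mathcal L_jv_j+W_j\cdot\nabla r=M-\wt M,\qquad h_j-\wt h_j=d_jv_j+P_jk .
\end{equation}
Define
\[
\kappa=k-\frac{h_1-\wt h_1}{P_1}=-\frac{d_1v_1}{P_1},\qquad e_j=\frac1{d_j}\Big(h_j-\wt h_j-\frac{P_j}{P_1}(h_1-\wt h_1)\Big).
\]
Then $\kappa=0$ on $\pO$ and $v_j=-P_j\kappa/d_j+e_j$. Substitution in~\eqref{EQ:Sub} yields the exact system
\begin{equation}\label{EQ:System}
-\frac1{d_j}\Delta_{\wt\ell}\,\kappa-B_j\cdot\nabla\kappa+c_j\kappa+W_j\cdot\nabla r=M-\wt M+F_j,
\end{equation}
where $B_j=2P_j^{-1}\nabla(P_j/d_j)$, $c_j=-\mathcal L_j(P_j/d_j)$ and $F_j=-\mathcal L_je_j$. All coefficients of~\eqref{EQ:System} are in $C^1(\bO)$. For $c_j$ this holds because $\Delta V_j,\Delta\wt V_j\in C^1(\bO)$ by~\eqref{EQ:Reduced}. If the data of the two media agree, then $\kappa=k$ and $F_j=0$.

\section{Reconstructing the four coefficients}\label{SEC:Unique}

Given two media with the same data, let
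\[
K=\overline{\{x\in\Omega:\ (k(x),\nabla r(x))\ne0\}} .
\]
If $K$ is empty, then $M=\wt M$ by~\eqref{EQ:System}, and the media are equivalent by Lemma~\ref{LM:Back}. We will show that $K$ is invariant under the flow of a vector field that depends only on the first medium, and then choose illuminations for which no such set exists.

\subsection{Determination on the boundary}

\begin{definition}
A function $g\in C^3(\pO)$ is \emph{rough} if there is no nonempty open set $S\subset\pO$ carrying a smooth nowhere vanishing tangent field $Y$ with $Yg\in C^3(S)$.
\end{definition}

Rough functions form a residual subset of $C^3(\pO)$ by Lemma~\ref{LM:Rough}. They are smooth on no open set, and they remain rough after division by a smooth positive function.

We will use the following fact twice.
\begin{itemize}
\item[$(*)$] Let $g_0$ be smooth. Suppose that $V=V_j$ satisfies $b(x,V)\cdot\nabla V=b_0(x,V)$ on an open set $S\subset\pO$, where $b$ and $b_0$ are smooth functions and $b(x,V)\cdot\nu\ne0$. Then $g_j$ is smooth on $S$.
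\end{itemize}
Indeed, suppose $V\in C^{p,1/2}$ up to $S$, with $p\ge2$. Then $\Delta V\in C^{p-1,1/2}$, and the boundary condition has $C^{p,1/2}$ coefficients and data. Schauder regularity for the oblique derivative problem~\cite{ADN} gives $V\in C^{p+1,1/2}$ up to $S$, and we iterate.

\begin{lemma}\label{LM:Boundary}
Let $g_0$ be smooth and let $g_j>g_0$ be rough. If $H_0=\wt H_0$ and $H_j=\wt H_j$, then $k$, $\nabla k$ and $\nabla r$ vanish on $\pO$.
\end{lemma}
\begin{proof}
Write $V=V_j$. On $\pO$ we have $v_j=0$, so $k=0$ by~\eqref{EQ:Sub}. For $t>1$, let $T(x,t)>1$ be the root of $T+\wt\theta P(T)=t+\theta P(t)$. The function $T$ is smooth, and $\wt V=T(x,V)$. For $x\in\pO$ we have $T=t$ and
\[
\nabla_xT=Q\,\nabla k,\qquad Q(x,t)=\frac{P(t)}{1+\theta(2t-1)},\qquad Q_{tt}=\frac{2(1-\theta^2)}{(1+\theta(2t-1))^3}>0 .
\]
By the chain rule,
\[
\wt MP(\wt V)=\Delta_{\wt\ell}\wt V=T_t\Delta_{\wt\ell}V+T_{tt}|\nabla V|^2+2\nabla_xT_t\cdot\nabla V+(\Delta_{\wt\ell}T)(x,V).
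\]
Also $\Delta_{\wt\ell}V=MP(V)-\nabla r\cdot\nabla V$. Hence, for a smooth function $b_0$,
\begin{equation}\label{EQ:Oblique}
\big(2Q_t(x,V)\nabla k-\nabla r\big)\cdot\nabla V=b_0(x,V)\quad\mbox{on }\pO .
\end{equation}
By $(*)$, $2Q_t(x,V)\partial_\nu k=\partial_\nu r$ on all of $\pO$. If $\partial_\nu k\ne0$ on an open set, the implicit function theorem and $Q_{tt}>0$ would make $V|_{\pO}$ smooth there. So $\partial_\nu k=\partial_\nu r=0$. Thus $\nabla k=0$ on $\pO$, and $Y=\nabla r$ is a smooth tangent field. Now~\eqref{EQ:Oblique} reads $YV=-b_0(x,V)\in C^3(\pO)$, and roughness forces $Y=0$.
\end{proof}

\subsection{Propagation into the domain}

For $g_0<g_1<g_2<g_3$ define $D_j=1+\theta(2V_j-1)$ and
\begin{equation}\label{EQ:X}
X=W_2-W_1-\lambda\,(W_3-W_1),\qquad\lambda=\frac{D_1^{-1}-D_2^{-1}}{D_1^{-1}-D_3^{-1}}=\frac{D_3(V_2-V_1)}{D_2(V_3-V_1)}>0 .
\end{equation}
We extend $X$ to a compactly supported $C^1$ field on $\R^n$. Exterior normals are defined in Appendix~\ref{APP:Tools}.

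\begin{proposition}\label{PROP:Flow}
Let $g_0<g_1<g_2<g_3$ with $g_0$ smooth. Suppose that two media have the same four data, and that $k$, $\nabla k$, $\nabla r$ vanish on $\pO$. Then $X$ is orthogonal to every exterior normal of $K$, and every integral curve of $X$ that meets $K$ stays in $K$.
\end{proposition}
\begin{proof}
Let $R=\nabla r$. Subtracting~\eqref{EQ:System} for $j=1$ from the same equation for $j=2,3$ gives
\[
(d_1^{-1}-d_j^{-1})\Delta k+(W_j-W_1)\cdot R=b_j\cdot\nabla k+b_j'k,\qquad b_j,b_j'\in C^1(\bO).
\]
Note that $d_1<d_2<d_3$. Eliminating $\Delta k$ gives $\widehat X\cdot R=b\cdot\nabla k+b'k$ with $C^1$ coefficients, where $\widehat X$ is given by~\eqref{EQ:X} with $d_j$ in place of $D_j$. We differentiate this identity and use that $R$ is a gradient. We obtain
\begin{equation}\label{EQ:Ineq}
|\Delta k|\le C(|R|+|k|+|\nabla k|),\qquad|(\widehat X\cdot\nabla)R|\le C(|R|+|k|+|\nabla k|+|\nabla^2k|).
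\end{equation}
Extend $k$ and $R$ by zero, and $\widehat X$ as a $C^1$ field. Then $k\in W^{2,\infty}(\R^n)$, $R\in W^{1,\infty}(\R^n)$, and~\eqref{EQ:Ineq} holds almost everywhere.

Let $\xi$ be an exterior normal at $x_0\in K$, and suppose $X(x_0)\cdot\xi\ne0$. Since $k(x_0)=0$, \eqref{EQ:Sub} gives $v_j(x_0)=0$, so $\widehat X(x_0)=X(x_0)$. After halving $\xi$, the function $\phi=|\xi|^2-|x-x_0-\xi|^2$ is negative on $K\setminus\{x_0\}$. Choose a ball $N$ about $x_0$ such that $\widehat X\cdot\nabla\phi\ne0$ on $\overline N$. Let $\varphi=e^{a\phi}$ be the weight in~\eqref{EQ:Carleman}, and write $\|\cdot\|=\|e^{\tau\varphi}\cdot\|_{L^2}$. For Lipschitz $z$ with compact support in $N$,
\[
2\int e^{2\tau\varphi}z\,\widehat X\cdot\nabla z=-\int e^{2\tau\varphi}\big(2\tau\widehat X\cdot\nabla\varphi+\nabla\cdot\widehat X\big)z^2 .
\]
Hence $\tau\|z\|\le C\|\widehat X\cdot\nabla z\|$ for large $\tau$.

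Take $\chi\in C_0^\infty(N)$ equal to $1$ near $x_0$, and put $k_1=\chi k$, $R_1=\chi R$. For some $\delta>0$ we have $\varphi\le1-\delta$ on $K\cap\operatorname{supp}\nabla\chi$. The last estimate, \eqref{EQ:Carleman} and~\eqref{EQ:Ineq} give
\begin{align*}
\tau^3\|k_1\|^2&+\tau\|\nabla k_1\|^2+\tau^{-1}\|\nabla^2k_1\|^2+\tau^{1/2}\|R_1\|^2\\
&\le C\|\Delta k_1\|^2+C\tau^{-3/2}\|(\widehat X\cdot\nabla)R_1\|^2\\
&\le C\big(\|R_1\|^2+\|k_1\|^2+\|\nabla k_1\|^2+\tau^{-3/2}\|\nabla^2k_1\|^2\big)+Ce^{2\tau(1-\delta)} .
\end{align*}
For large $\tau$ the bracket is absorbed on the left. Letting $\tau\to\infty$, we find that $k_1$ and $R_1$ vanish where $\varphi>1-\delta$. This set is a neighborhood of $x_0$, which contradicts $x_0\in K$. The invariance of $K$ now follows from Bony's theorem (Appendix~\ref{APP:Tools}).
\end{proof}

\subsection{Uniqueness with four illuminations}

\begin{theorem}\label{THM:Four}
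Let $\fm$ be a medium and $g_0$ a smooth illumination. There is an open dense subset $\mathcal F$ of $\{f\in C^3(\pO):f>1\}$ with the following property. Let $f\in\mathcal F$, let $g_3>g_0$ be rough, and let $0<\eta<\eta_0(\fm,g_0,f,g_3)$. Then every medium that has the same data as $\fm$ for the illuminations
\[
g_0,\qquad g_1=(1+\eta)g_0,\qquad g_2=(1+\eta f)g_0,\qquad g_3
\]
is equivalent to $\fm$.
\end{theorem}
\begin{proof}
Let $z_1,z_2>0$ solve $\Delta_\ell z=Mz$ with boundary values $1$ and $f$. Then $U=z_2/z_1$ solves $\nabla\cdot(e^\ell z_1^2\nabla U)=0$ with $U|_{\pO}=f$, and the weight $e^\ell z_1^2$ is smooth and independent of $f$. Let $\mathcal F$ consist of those $f$ for which $U$ has no critical point on $\pO$ and only nondegenerate ones in $\Omega$. This set is open and dense by Lemma~\ref{LM:CGO}(ii).

As $\eta\to0$, we have $(V_j-1)/\eta\to z_j$ in $C^2(\bO)$ for $j=1,2$. Thus $W_j\to\nabla\log z_j$ and $\lambda\to0$ in $C^1(\bO)$. Therefore
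\[
X\to\nabla G\quad\mbox{in }C^1(\bO),\qquad G=\log U .
\]
At each of the finitely many critical points $p$ of $G$, the Hessian is nondegenerate. It is also trace free, by the equation for $U$, so it has a positive eigenvalue. For small $\eta$, the zeros of $X$ in $\bO$ are therefore hyperbolic points $p_\eta\to p$, each with a stable manifold of dimension less than $n$.

Let $\chi_p\in C_0^\infty(\Omega)$ be cutoffs with disjoint supports, equal to $1$ near $p$, and put
\[
G_\eta=G-\sum_p\chi_p(x)\,\nabla G(p_\eta)\cdot(x-p_\eta).
\]
Then $G_\eta\to G$ in $C^2(\bO)$, and the critical points of $G_\eta$ are the points $p_\eta$. The field $X-\nabla G_\eta$ vanishes at these points and tends to $0$ in $C^1$. By nondegeneracy, $|X-\nabla G_\eta|\le\frac12|\nabla G_\eta|$ on $\bO$ for small $\eta$. Hence $X\cdot\nabla G_\eta\ge\frac12|\nabla G_\eta|^2$, and every forward orbit of $X$ that stays in $\bO$ converges to some $p_\eta$. Such orbits lie in the stable manifolds, which have measure zero.

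Now let a second medium have the same data. By Lemma~\ref{LM:Boundary} and Proposition~\ref{PROP:Flow}, orbits starting in $K$ stay in $\bO$. So $K$ has measure zero. Being the closure of an open set, it is empty.
\end{proof}

Roughness enters this proof only through Lemma~\ref{LM:Boundary}. If the coefficients and their first derivatives are known on $\pO$, then $H_0$ determines $\nabla u_0$ there, and the conclusion of that lemma is automatic. In that case $g_3$ may be smooth.

\subsection{Uniqueness with five generic illuminations}

One more illumination removes the small parameter $\eta$.

\begin{theorem}\label{THM:Five}
Let $\fm$ be a medium, let $g_0<g_1<g_2$ be any smooth illuminations, and let $\mathcal G=\{g\in C^3(\pO):g>g_2\}$. For $(g_3,g_4)$ in a residual subset of $\mathcal G^2$, every medium that has the same data as $\fm$ for $g_0,\dots,g_4$ is equivalent to $\fm$.
\end{theorem}
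\begin{proof}
Let $X_g$ be the field~\eqref{EQ:X} for $g_3=g$. It is smooth in $\Omega$. Write $\operatorname{ad}_AB=[A,B]$.

\emph{Step 1.} Let $x\in\Omega$, and let $A$ be a smooth field with $A(x)\ne0$. We claim that, for every $N\ge0$, the map $g\mapsto(\operatorname{ad}_A^iX_g(x))_{i=0}^N$ is a submersion.

The variations $v$ of $V_3$ are the solutions of $\mathcal Av:=\nabla\cdot e^\ell\nabla v-e^\ell M(2V_3-1)v=0$, with arbitrary boundary values. The variation of $\operatorname{ad}_A^iX_g$ is a differential operator in $v$ with principal part $-(\lambda/P_3)(A\cdot\nabla)^i\nabla v$. If the claim fails, some distribution $\mathcal T$ supported at $x$ annihilates all such $v$ and has principal symbol a nonzero multiple of $(A(x)\cdot\xi)^i(c\cdot\xi)$, with $c\in\R^n\setminus\{0\}$.

Solve $\mathcal A\phi=\mathcal T$ with $\phi|_{\pO}=0$. Green's formula gives $\partial_\nu\phi=0$, and unique continuation shows that $\phi$ is supported at $x$. Thus $|\xi|^2$ divides the principal symbol of $\mathcal T$. This is impossible, since $|\xi|^2$ is irreducible over $\R$.

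\emph{Step 2.} Put $X=X_{g_3}$, $X'=X_{g_4}$ and $\Omega_p=\{x\in\Omega:\operatorname{dist}(x,\pO)\ge1/p\}$. Consider the pairs $(g_3,g_4)$ for which
\begin{itemize}
\item the zeros of $X$ in $\Omega_p$ are nondegenerate, and
\item the vectors $\operatorname{ad}_X^iX'$, $0\le i\le2n-1$, span $\R^n$ at each point of $\Omega_p\cap\{|X|\ge1/p\}$.
\end{itemize}
These pairs form an open set. It is dense by Step 1 and the parametric transversality theorem, applied first to $g_3$ and then to $g_4$, each within a finite-dimensional family. For $g_4$ we use that the $n\times2n$ matrices of rank less than $n$ form a finite union of manifolds of codimension at least $n+1$.

Intersect over all $p$, and require also that $g_3$ be rough. On the resulting residual set, $\Omega'=\{x\in\Omega:X(x)\ne0\}$ has discrete complement in $\Omega$, so it is connected. Moreover, $X$, $X'$ and their brackets span $\R^n$ at every point of $\Omega'$.

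\emph{Step 3.} Let a second medium have the same data. By Lemma~\ref{LM:Boundary} and Proposition~\ref{PROP:Flow}, $K$ is invariant under the flows of $X$ and $X'$. By Chow's theorem~\cite{Chow}, any two points of $\Omega'$ are joined by finitely many arcs of these flows. So $K$ either contains $\Omega'$ or is disjoint from it.

In the first case $K=\bO$, and Proposition~\ref{PROP:Flow} gives $X\cdot\nu=0$ on $\pO$. Since $V_1$ and $V_2$ are smooth, this has the form $\partial_\nu V_3=b_0(x,V_3)$ with $b_0$ smooth, which $(*)$ excludes. In the second case $K$ has no interior, so it is empty.
\end{proof}

\section{Stability with four weak illuminations}\label{SEC:Stab}

Let $\mathcal M_\Lambda$ be the set of media whose coefficients are at least $1/\Lambda$ and have $C^3(\bO)$ norm at most $\Lambda$. Given a smooth $f>2$ on $\pO$, we use the illuminations
\begin{equation}\label{EQ:Weak}
(g_0,g_1,g_2,g_3)=\eps\,(1,\ 2,\ f,\ f+1).
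\end{equation}
Let $p$ solve $\nabla\cdot\gamma\nabla p=\sigma p$ with $p|_{\pO}=1$. In this section $U$ is the solution of $\nabla\cdot(\gamma p^2\nabla U)=0$ with $U|_{\pO}=f$. We assume
\begin{equation}\label{EQ:Noncrit}
|\nabla U|\ge\delta>0\quad\mbox{on }\bO .
\end{equation}
By Lemma~\ref{LM:CGO}(i), every medium admits such an $f$, and~\eqref{EQ:Noncrit} persists, with smaller $\delta$, for nearby $f$ and nearby media. If $n=2$ and $\Omega$ is strictly convex, then Lemma~\ref{LM:CGO}(iii) and compactness show that $f=x_1+\mathrm{const}$ satisfies~\eqref{EQ:Noncrit} on all of $\mathcal M_\Lambda$, with one $\delta$.

\begin{theorem}\label{THM:Stab}
There is $\eps_0=\eps_0(\Omega,\Lambda,f,\delta)>0$ such that the following holds for $0<\eps\le\eps_0$. Let $\fm,\wt\fm\in\mathcal M_\Lambda$, with $\gamma=\wt\gamma$ on $\pO$, and let $\fm$ satisfy~\eqref{EQ:Noncrit}. Then the data generated by~\eqref{EQ:Weak} satisfy
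\begin{equation}\label{EQ:Stab}
\|\gamma-\wt\gamma\|_{L^2(\Omega)}+\|(\Gamma-\wt\Gamma,\sigma-\wt\sigma,\mu-\wt\mu)\|_{W^{-1,2}(\Omega)}\le C\sum_{j=0}^3\|H_j-\wt H_j\|_{W^{2,2}(\Omega)},
\end{equation}
where $C=C(\Omega,\Lambda,f,\delta,\eps)$.
\end{theorem}
\begin{proof}
In Steps 1 and 2, constants depend only on $(\Omega,\Lambda,f,\delta)$.

\emph{Step 1.} By the maximum principle and Schauder estimates, $u_j/\eps$ differs by $O(\eps)$ in $C^2(\bO)$ from the solution of the linear equation with the same boundary values. Also $p\ge c>0$, by comparison with an exponential subsolution. Therefore, in $C^2(\bO)$,
\[
V_1=2+O(\eps),\qquad V_2=U+O(\eps),\qquad V_3=U+1+O(\eps),
\]
with $U\ge\min f>2$. The same holds for $\wt\fm$ and $\wt U$. In addition, $\wt M$, $\wt\theta$ and $d_j-1$ are $O(\eps)$ in $C^2$, we have $\wt\theta\ge c\eps$, and $\nabla\wt\ell$ is bounded in $C^1$. It follows that the $c_j$ are bounded and that, in $C^1(\bO)$,
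\[
W_1,B_1=O(\eps),\qquad P_jW_j=\nabla U+O(\eps),\qquad P_jB_j=2(2V_j-1)\nabla U+O(\eps)\qquad(j=2,3).
\]

For $j=2,3$, subtract~\eqref{EQ:System} with index $1$ from~\eqref{EQ:System} with index $j$, and multiply by $P_j$. With $a_j=P_j(s_j-s_1)/(d_1d_j)$ this gives
\begin{equation}\label{EQ:Ej}
\wt\theta a_j\Delta_{\wt\ell}\,\kappa-P_j(B_j-B_1)\cdot\nabla\kappa+P_j(c_j-c_1)\kappa+P_j(W_j-W_1)\cdot\nabla r=P_j(F_j-F_1).
\end{equation}
For small $\eps$ we have $P_3>P_2\ge c$, $s_2>s_1$ and $s_3-s_2=2+O(\eps)$. Hence $a_3-a_2\ge c$.

We form two combinations of~\eqref{EQ:Ej}. The difference of the two equations removes the leading part of $\nabla r$. Taking $a_3$ times the first minus $a_2$ times the second, and dividing by $a_3-a_2$, removes $\Delta_{\wt\ell}\,\kappa$. With $F=|F_1|+|F_2|+|F_3|$, the results are
\begin{align}
|\eps a\Delta\kappa-Y\cdot\nabla\kappa+\eps Z\cdot\nabla r|&\le C(|\kappa|+F),\label{EQ:A}\\
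|A\cdot\nabla r|&\le C(|\nabla\kappa|+|\kappa|+F).\label{EQ:B}
\end{align}
Here $a\ge c$, both $a$ and $Z$ are bounded in $C^1$, and $Y=4\nabla U+O(\eps)$, $A=\nabla U+O(\eps)$ in $C^1$. So $Y\cdot\nabla U\ge c$ and $A\cdot\nabla U\ge c$ for small $\eps$.

\emph{Step 2.} Both $\kappa$ and $r$ vanish on $\pO$. Write $\|\cdot\|=\|e^{-\tau U}\cdot\|_{L^2(\Omega)}$. Multiply the expression in~\eqref{EQ:A} by $-e^{-2\tau U}\kappa$, and integrate each of its three terms by parts. The middle one contributes
\[
\int e^{-2\tau U}\kappa\,Y\cdot\nabla\kappa=\int e^{-2\tau U}\big(\tau Y\cdot\nabla U-\tfrac12\nabla\cdot Y\big)\kappa^2 .
\]
For $\tau$ larger than a constant we obtain
\[
\eps\|\nabla\kappa\|^2+\tau\|\kappa\|^2\le C\eps\big(\tau\|\kappa\|\|\nabla\kappa\|+\|r\|\|\nabla\kappa\|+\tau\|r\|\|\kappa\|\big)+C\|F\|\|\kappa\| .
\]
If $\eps\tau$ is smaller than a constant, Young's inequality gives
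\begin{equation}\label{EQ:Energy}
\eps\|\nabla\kappa\|^2+\|\kappa\|^2\le C\eps\|r\|^2+C\|F\|^2 .
\end{equation}
The same integration by parts gives $\tau\|r\|\le C\|A\cdot\nabla r\|$. By~\eqref{EQ:B} and~\eqref{EQ:Energy},
\[
\tau\|r\|\le C\|r\|+C\eps^{-1/2}\|F\|,
\]
with $C$ independent of $\tau$ and $\eps$. Fix a large $\tau\ge2C$, and then choose $\eps_0$. Then $r$, $\kappa$ and $\nabla\kappa$ are all controlled by $F$.

\emph{Step 3.} From now on constants may depend on $\eps$. Let $\mathcal D$ be the sum on the right of~\eqref{EQ:Stab}. Then $\|h_j-\wt h_j\|_{W^{2,2}}+\|F\|_{L^2}\le C\mathcal D$, so Step 2 gives
\[
\|r\|_{L^2}+\|\kappa\|_{W^{1,2}}+\|k\|_{W^{1,2}}\le C\mathcal D .
\]
Multiplication by a $C^1$ function is bounded on $W^{-1,2}$. So~\eqref{EQ:System} bounds $M-\wt M$, and hence $q-\wt q$, by $C\mathcal D$ in $W^{-1,2}$. By~\eqref{EQ:Conj}, $\omega=\wt w/w$ solves
\[
\nabla\cdot\gamma\nabla\omega=e^\ell w\big(\nabla r\cdot\nabla\wt w+(q-\wt q)\wt w\big),\qquad\omega|_{\pO}=1 .
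\]
Thus $\|w-\wt w\|_{W^{1,2}}\le C\mathcal D$. By~\eqref{EQ:Back}, the four coefficients are smooth functions of $(\ell,M,\theta,w,H_0)$, and $\gamma$ involves only $\ell$ and $w$. Their differences are combinations of the differences just estimated, with coefficients bounded in $C^1$. This proves~\eqref{EQ:Stab}.
\end{proof}

If the coefficients are also bounded in $W^{s,2}(\Omega)$, interpolation turns~\eqref{EQ:Stab} into an $L^2$ estimate for all four, with H\"older exponent $s/(s+1)$. Applied along a curve of media, \eqref{EQ:Stab} also gives uniqueness and stability for the linearized problem, now with $\Gamma$ unknown.

\section{Non-uniqueness with three illuminations}\label{SEC:Three}

Take three illuminations and keep their data fixed. Where $V_1,V_2>1$, the second equation of~\eqref{EQ:Reduced} defines $\wt V_j>1$ as a smooth function of $h_j$ and $\wt\theta$. A coefficient $\wt M$ completing the first equation for $j=1,2$ exists exactly when
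\[
\Phi(\wt\ell,\wt\theta):=\frac{\Delta_{\wt\ell}\wt V_2}{P(\wt V_2)}-\frac{\Delta_{\wt\ell}\wt V_1}{P(\wt V_1)}=0 .
\]
Let a dot denote a first variation at $(\ell,\theta)$. Then $\dot V_j=-P_j\dot\theta/D_j$, and the two quotients vary by
\begin{equation}\label{EQ:Mdot}
P_j^{-1}\big(\Delta_\ell-M(2V_j-1)\big)\dot V_j+W_j\cdot\nabla\dot\ell,\qquad j=1,2 .
\end{equation}
Therefore
\[
\dot\Phi=L\dot\theta+\nabla\psi\cdot\nabla\dot\ell,\qquad\psi=\log\frac{1-1/V_2}{1-1/V_1},
\]
where $L$ is a second-order operator with principal part $(D_1^{-1}-D_2^{-1})\Delta$.

\begin{theorem}\label{THM:Three}
Let $\fm$ be any medium, and let $g_0<g_1<g_2$ be any smooth illuminations. For every $N$ there is an $N$-parameter family of pairwise inequivalent media, passing through $\fm$, that have the same $H_0,H_1,H_2$ and the same $\gamma|_{\pO}$. The family is continuous in $C^3(\bO)$.
\end{theorem}
\begin{proof}
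If $\nabla\psi\equiv0$, then $\Phi(\wt\ell,\theta)=0$ for every $\wt\ell$, and we vary $\wt\ell-\ell$ in an $N$-dimensional subspace of $C_0^\infty(\Omega)$.

Suppose $\nabla\psi\not\equiv0$. Let $\mathcal C$ be the space of $C^{5,1/2}(\bO)$ functions vanishing on $\pO$. Since $D_1<D_2$, the operator $L:\mathcal C\to C^{3,1/2}(\bO)$ is Fredholm of index zero. Its range is the annihilator of the finite-dimensional space of smooth $\phi$ with $L^*\phi=0$ and $\phi|_{\pO}=0$.

Suppose such a $\phi$ annihilates $\nabla\psi\cdot\nabla\dot\ell$ for all $\dot\ell\in C_0^\infty(\Omega)$. Then $\nabla\cdot(\phi\nabla\psi)=0$. Hence $\nabla\cdot(|\phi|\nabla\psi)=0$ almost everywhere, and testing against $\psi$ gives $\int|\phi||\nabla\psi|^2=0$. So $\phi$ vanishes on a nonempty open set, and $\phi=0$ by unique continuation.

It follows that the derivative of $\Phi$ maps $E\times\mathcal C$ onto $C^{3,1/2}(\bO)$ for some finite-dimensional $E\subset C_0^\infty(\Omega)$. We may enlarge $E$ so that $\dim E\ge N$. By the implicit function theorem, the zeros of $\Phi$ in $(\ell,\theta)+E\times\mathcal C$ near $(\ell,\theta)$ form a manifold of dimension $\dim E$. Each $\wt\theta$ on it is smooth, by elliptic regularity.

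In both cases put $\wt M=\Delta_{\wt\ell}\wt V_1/P(\wt V_1)$, which is close to $M$. Lemma~\ref{LM:Back}(ii) gives a medium with these reduced coefficients and with the same $H_0$ and $\gamma|_{\pO}$. The functions $\wt V_j$ solve its equations~\eqref{EQ:Reduced}, and they equal $g_j/g_0$ on $\pO$ because $\wt\theta=\theta$ there. So $\wt H_j=H_0h_j=H_j$. Different pairs $(\wt\ell,\wt\theta)$ give different media, and these are inequivalent because they share $\gamma|_{\pO}$.
\end{proof}

For the failure of stability, neither ordering nor smoothness of the illuminations is needed.

\begin{proposition}\label{PROP:Kernel}
For any medium $\fm$ and any three illuminations, there is a smooth curve of media $\fm_s$ through $\fm$, with nonzero velocity and fixed $\gamma|_{\pO}$, along which the data change by $O(s^2)$ in $C^2(\bO)$. In particular, the linearized problem is not injective, and~\eqref{EQ:Stab} cannot hold with three data.
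\end{proposition}
\begin{proof}
We may assume that the illuminations are distinct. By unique continuation, no $u_i-u_j$ with $i\ne j$ vanishes on an open set. After relabeling, $u_0<u_1<u_2$ in some ball $B\Subset\Omega$. We look for a nonzero pair $\dot\ell,\dot\theta\in C_0^\infty(B)$ with $L\dot\theta+\nabla\psi\cdot\nabla\dot\ell=0$.

If $\nabla\psi\equiv0$ in $B$, take $\dot\theta=0$ and any $\dot\ell\ne0$. Otherwise choose coordinates $(t,y)$ on a box in $B$ in which $\nabla\psi\cdot\nabla=\partial_t$. Write $Lz=\sum\partial_t^i\partial_y^\beta(c_{i\beta}z)$. For $z$ with compact support in the box,
\[
\int Lz\,dt=\sum_\beta\partial_y^\beta\int c_{0\beta}\,z\,dt .
\]
Take $\dot\theta=\sum_l\chi_l(t)a_l(y)$, where the $\chi_l$ are linearly independent cutoffs, more numerous than the indices $\beta$. The conditions $\int c_{0\beta}\dot\theta\,dt=0$ form an underdetermined linear system for $(a_l(y))$. On the open set where its rank is maximal, it has a smooth nonzero solution with compact support. Then $\dot\ell=-\int^tL\dot\theta\,dt'$ has compact support as well.

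Let $\dot M\in C_0^\infty(B)$ be the common value of~\eqref{EQ:Mdot} for $j=1,2$. Lemma~\ref{LM:Back}(ii) gives media $\fm_s$ with reduced coefficients $(\ell,M,\theta)+s(\dot\ell,\dot M,\dot\theta)$ and with fixed $H_0$ and $\gamma|_{\pO}$. The velocity is nonzero because that of the reduced coefficients is. The functions $\dot V_j=-P_j\dot\theta/D_j$, extended by zero, solve the linearization of~\eqref{EQ:Reduced} with zero boundary values. That problem is conjugate, through $u_0$, to the linearization of~\eqref{EQ:Model}, so its solution is unique. Thus $\dot V_j$ is the derivative of $V_j$, and $\dot h_j=D_j\dot V_j+P_j\dot\theta=0$.
\end{proof}

\section{Conclusion and further remarks}\label{SEC:Concl}

Two-photon absorption removes the non-uniqueness of the linear diffusion model. Four illuminations determine $(\Gamma,\gamma,\sigma,\mu)$ up to a constant. In the setting of Theorem~\ref{THM:Stab}, where the illuminations are smooth and ordered and $\gamma|_{\pO}$ is known, four is exactly the number needed, both for uniqueness and for stability.

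Three questions are not settled here. First, for $n\ge3$ the admissible illuminations depend on the medium, although only through a genericity condition in Theorem~\ref{THM:Five}. We do not know whether one fixed quadruple works for all media. Second, we proved exact non-uniqueness only for ordered smooth triples. For other triples, including rough ones, we have only Proposition~\ref{PROP:Kernel}. Third, our stability estimate requires weak illumination, and we have no estimate in the settings of Section~\ref{SEC:Unique}.

\appendix
\section{Two tools from unique continuation}\label{APP:Tools}

\emph{Carleman's estimate}~\cite[Theorems 8.3.1 and 8.6.3]{Ho}. Let $N$ be a ball, and let $\phi\in C^\infty(\overline N)$ have nowhere vanishing gradient. For $a$ large enough and $\varphi=e^{a\phi}$, there are $C$ and $\tau_0$ such that
\begin{equation}\label{EQ:Carleman}
\sum_{|\beta|\le2}\tau^{3-2|\beta|}\|e^{\tau\varphi}\partial^\beta z\|_{L^2}^2\le C\|e^{\tau\varphi}\Delta z\|_{L^2}^2
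\end{equation}
for all $\tau\ge\tau_0$ and all $z\in W^{2,2}(N)$ with compact support in $N$.

\emph{Bony's theorem}~\cite[Th\'eor\`eme 2.1]{Bony}. Let $K\subset\R^n$ be closed. A vector $\xi\ne0$ is an \emph{exterior normal} at $x\in K$ if the open ball with center $x+\xi$ and radius $|\xi|$ does not meet $K$. If a Lipschitz field $X$ satisfies $X(x)\cdot\xi=0$ for all such pairs $(x,\xi)$, then every integral curve of $X$ that meets $K$ is contained in $K$.

\section{Construction of the illuminations}\label{APP:Illum}

\begin{lemma}\label{LM:CGO}
Let $a\in C^\infty(\bO)$ be positive, and let $U_f$ solve $\nabla\cdot a\nabla U=0$ with $U|_{\pO}=f$.
\begin{itemize}
\item[(i)] There is a smooth $f>2$ with $\nabla U_f\ne0$ on $\bO$.
\item[(ii)] For $f$ in an open dense subset of $C^3(\pO)$, $U_f$ has no critical point on $\pO$ and only nondegenerate ones in $\Omega$.
\item[(iii)] If $n=2$, $\Omega$ is strictly convex and $f=x_1+\mathrm{const}$, then $\nabla U_f\ne0$ on $\bO$. This holds for all positive $a\in C^2(\bO)$.
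\end{itemize}
\end{lemma}
\begin{proof}
For $\rho\in\mathbb C^n$ with $\rho\cdot\rho=0$ and $|\rho|$ large, there is a smooth CGO solution $U^\rho=a^{-1/2}e^{\rho\cdot x}(1+\varphi_\rho)$ with $\|\varphi_\rho\|_{C^1(\bO)}\le C/|\rho|$; see~\cite{SU} and~\cite[Section 3]{BU}. Take $\rho=t(\mathbf e_1+\mathrm i\mathbf e_j)$ with $2\le j\le n$. Then $\nabla U^\rho=a^{-1/2}e^{\rho\cdot x}(\rho+O(1))$.

Since $|\operatorname{Re}(e^{\mathrm itx_j}\rho)|=t$, the function $\operatorname{Re}U^\rho$ has no critical point for large $t$. Adding a constant proves (i).

For large $t$, the gradients of the real and imaginary parts of these $n-1$ solutions span $\R^n$ at every point of $\bO$. Add a linear combination of them to $U_f$. By Sard's theorem, for almost every choice of coefficients, $0$ is a regular value of the gradient both in $\Omega$ and on $\pO$. Since $\dim\pO<n$, the gradient then has no zero on $\pO$. This gives density in (ii). Openness follows from the continuity of $f\mapsto U_f\in C^2(\bO)$.

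Part (iii) is classical; see~\cite{Al,AC}. On $\pO$, the fields $\nabla U_f$ and $\mathbf e_1$ have the same tangential component. It vanishes only at the two extreme points of $x_1$, where Hopf's lemma makes $\nabla U_f$ a positive multiple of $\mathbf e_1$. So $\nabla U_f$ has no zero on $\pO$ and has winding number zero. Interior critical points are isolated and have negative index~\cite{HW}, so there are none.
\end{proof}

\begin{lemma}\label{LM:Rough}
The rough functions form a residual subset of $C^3(\pO)$.
\end{lemma}
\begin{proof}
Let $B\subset\pO$ be a closed coordinate ball with coordinates $y$. Let $\mathcal S_{B,N}$ be the set of $g$ for which some tangent field $Y$ on $B$ satisfies
\[
|Y|\ge1/N,\qquad\|Y\|_{C^{3,1}(B)}\le N,\qquad\|Yg\|_{C^{2,1}(B)}\le N .
\]
These sets are closed by the Arzel\`a--Ascoli theorem, and countably many of them cover the functions that are not rough.

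Let $g$ be smooth. Let $p_t=t^{-7/2}\sum_i\sin(ty_i)$ on $B$, extended with a fixed cutoff. Then $p_t\to0$ in $C^3$ as $t\to\infty$. On the other hand, $\partial_i^3(Yp_t)=t^{1/2}Y^i\sin(ty_i)+O(t^{-1/2})$ almost everywhere, uniformly over the admissible $Y$. So $g+p_t\notin\mathcal S_{B,N}$ for large $t$. Smooth functions are dense in $C^3(\pO)$, so $\mathcal S_{B,N}$ has empty interior.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADN} S. Agmon, A. Douglis and L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, \emph{Comm. Pure Appl. Math.} 12 (1959), 623--727.
\bibitem{AC} G. S. Alberti and Y. Capdeboscq, \emph{Lectures on Elliptic Methods for Hybrid Inverse Problems}, Soci\'et\'e Math\'ematique de France, 2018.
\bibitem{ASS} G. S. Alberti, S. Sanna and M. Santacesaria, Inverse problems with a single random experiment, arXiv:2612.13517.
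\bibitem{Al} G. Alessandrini, An identification problem for an elliptic equation in two variables, \emph{Ann. Mat. Pura Appl.} 145 (1986), 265--295.
\bibitem{Bal} G. Bal, Hybrid inverse problems and redundant systems of partial differential equations, arXiv:1210.0265.
\bibitem{BR} G. Bal and K. Ren, Multi-source quantitative photoacoustic tomography in a diffusive regime, \emph{Inverse Problems} 27 (2011), 075003.
\bibitem{BU} G. Bal and G. Uhlmann, Inverse diffusion theory of photoacoustics, \emph{Inverse Problems} 26 (2010), 085010.
\bibitem{BRZ} P. Bardsley, K. Ren and R. Zhang, Quantitative photoacoustic imaging of two-photon absorption, \emph{J. Biomed. Opt.} 23 (2018), 016002.
\bibitem{Bony} J.-M. Bony, Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es, \emph{Ann. Inst. Fourier} 19 (1969), 277--304.
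\bibitem{Chow} W.-L. Chow, \"Uber Systeme von linearen partiellen Differentialgleichungen erster Ordnung, \emph{Math. Ann.} 117 (1939), 98--105.
\bibitem{HW} P. Hartman and A. Wintner, On the local behavior of solutions of non-parabolic partial differential equations, \emph{Amer. J. Math.} 75 (1953), 449--476.
\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, An inverse problem for the wave equation with one measurement and the pseudorandom source, \emph{Anal. PDE} 5 (2012), 887--912.
\bibitem{Ho} L. H\"ormander, \emph{Linear Partial Differential Operators}, Springer, 1963.
\bibitem{LRZ} R.-Y. Lai, K. Ren and T. Zhou, Inverse transport and diffusion problems in photoacoustic imaging with nonlinear absorption, \emph{SIAM J. Appl. Math.} 82 (2022); arXiv:2107.08118.
\bibitem{RS} K. Ren and N. Soedjak, Recovering coefficients in a system of semilinear Helmholtz equations from internal data, arXiv:2307.01385.
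\bibitem{RZ} K. Ren and R. Zhang, Nonlinear quantitative photoacoustic tomography with two-photon absorption, \emph{SIAM J. Appl. Math.} 78 (2018); arXiv:1608.03581.
\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.
\end{thebibliography}

\end{document}
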